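\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Cp}{\mathrm{Cap}}

\begin{document}

\begin{center}
{\Large Beurling estimates for anisotropic stable processes\\
and random walks with infinite variance.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove Beurling's projection theorem for every symmetric stable process in the plane with index $\alpha\in(1,2)$, whatever its spectral measure. The projection is taken along the level curves of the Green function. We then prove the discrete Beurling estimate, with the optimal exponent $(\alpha-1)/2$, for random walks on $\Z^2$ attracted to these processes at a polynomial rate. This extends the theorems of Kesten and of Lawler and Limic to steps with infinite variance. As consequences, we obtain an analogue of Koebe's one-quarter theorem, the sharp bound for the harmonic measure of a point in a connected set, and the bound $n^{2/(5-\alpha)}$ for the radius of an aggregate of $n$ L\'evy flights.\\

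\noindent{\sc Key words and phrases}: Stable processes, Beurling projection theorem, heavy-tailed random walks, harmonic measure, diffusion limited aggregation.\\

\noindent MSC 2020 subject classifications: 60G52, 60G50, 60J45, 31A15.
\end{abstract}

\section{Introduction}

Many arguments in planar probability need an upper bound for the chance that a path avoids a connected set about which nothing else is known. This is the case in the study of aggregation models, of loop-erased walks, and of the convergence of discrete harmonic functions in rough domains. The set is often random and fractal, so the bound has to be uniform, and its exponent enters the final result.

In this paper we find the optimal bound for symmetric stable processes and for the random walks attracted to them.

For Brownian motion the answer is the projection theorem of Beurling \cite{Beu} and Nevanlinna \cite{Ne}. Among closed sets $K$ which meet every circle $\{|y|=t\}$, $r\le t\le R$, a radial segment is the easiest to avoid. If $T_K$ is the hitting time of $K$ and $\tau_R$ the exit time from the disc of radius $R$, this gives
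\[
\p_0(\tau_R<T_K)\le\frac4\pi\arctan\sqrt{r/R}.
\]
Kesten \cite{K1} obtained the square root bound for simple random walk, and deduced in \cite{K2} that a diffusion limited aggregate of $n$ particles has radius $O(n^{2/3})$. Lawler and Limic \cite{LL} extended the bound to centred walks with $3+\delta$ moments.

For jump processes, the sharp results we know of assume invariance under rotations. In that case Betsakos \cite{B1,B2} proved polarization and symmetrization inequalities for hitting probabilities, and the exponent of a straight slit is $(\alpha-1)/2$, see Bogdan and Jakubowski \cite{BJ}. Capacitary estimates for nonlocal equations give a power decay near rough sets, but with an exponent which is not explicit; see Kim, Lee and Weidner \cite{KLW}. To our knowledge, the sharp estimate was not known for anisotropic stable processes, even with independent coordinates, nor for any random walk with stable tails.

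We treat all symmetric stable processes of index $\alpha\in(1,2)$. This is the natural range, since segments are polar when $\alpha\le1$. The L\'evy measure may be singular, and in general no reflection preserves the process. What replaces rotation invariance is that the Green function is always a power of a norm. We deduce this from a theorem of Berck \cite{Ber} in convex geometry. The classical potential-theoretic proof of the projection theorem can then be carried out in this norm, and it yields a sharp bound which depends on $\alpha$ only.

For a random walk, the Green function is a power of a norm only asymptotically, and the resulting errors may be much larger than the probability to be estimated. We absorb them in a second potential of lower homogeneity. The outcome is that, under a condition on the characteristic function alone, every connected set $A\subset\Z^2$ joining distance $r\ge1$ to distance $R$ satisfies
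\[
P_0(\tau_R<T_A)\le C\,(r/R)^{(\alpha-1)/2}.
\]
The walk need not be symmetric, but its limit must be: skewed stable laws are not covered.

Section 2 identifies the Green function and collects the potential theory that we use. Section 3 contains the projection theorem and its explicit consequences. Random walks are treated in section 4. In section 5 we bound the discrete harmonic measure, show that the exponents cannot be improved, and apply the bound to aggregation.

\section{Preliminaries on planar stable potentials}

Throughout, $1<\alpha<2$ and
\[
\gamma=\alpha-1\in(0,1).
\]
Let $(X,\p_x)$ be a symmetric $\alpha$-stable process in $\R^2$ started from $x$. Thus $\e_0[e^{i\langle\xi,X_t\rangle}]=e^{-t\Psi(\xi)}$ with
\[
\Psi(\xi)=\int_{\mathbb S^1}|\langle\xi,z\rangle|^\alpha\,\sigma(\ud z),
\]
where $\sigma$ is a finite measure. Our only assumption is that $\sigma$ is not carried by a line through the origin. By Minkowski's inequality $\Psi^{1/\alpha}$ is a norm, so $F=\{\Psi\le1\}$ is a convex body, symmetric about $0$. (See Molchanov \cite{Mo} for other uses of this body.) We write $p_t$ for the density of $X_t$ under $\p_0$ and $G(x)=\int_0^\infty p_t(x)\,\ud t$ for the Green function. We need the following result.

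\begin{theorem}[Berck \cite{Ber}]\label{berck}
Let $F\subset\R^d$ be a convex body, symmetric about $0$, and let $-1<p<0$. Then $x\mapsto\big(\int_F|\langle x,\xi\rangle|^p\,\ud\xi\big)^{1/p}$ is a norm on $\R^d$.
\end{theorem}

\begin{proposition}\label{norm}
There is a norm $\|\cdot\|$ on $\R^2$ such that $G(x)=\|x\|^{\gamma-1}$.
\end{proposition}

\begin{proof}
Let $x\ne0$ and $\epsilon>0$. Fourier inversion and polar coordinates give
\[
\int_\epsilon^\infty p_t(x)\,\ud t=\frac1{4\pi^2}\int_{\mathbb S^1}\frac{\ud z}{\Psi(z)}\int_0^\infty u^{1-\alpha}\cos(u\langle x,z\rangle)\,e^{-\epsilon u^\alpha\Psi(z)}\,\ud u.
\]
When $\langle x,z\rangle\neq0$, the inner integral is $|\langle x,z\rangle|^{\alpha-2}\int_0^\infty u^{1-\alpha}e^{-\epsilon'u^\alpha}\cos u\,\ud u$, with $\epsilon'=\epsilon\Psi(z)|\langle x,z\rangle|^{-\alpha}$. By the second mean value theorem, the last integral is bounded uniformly in $\epsilon'$ and tends to $J=\Gamma(2-\alpha)\cos(\pi(2-\alpha)/2)>0$ as $\epsilon'\to0$. Since $\alpha-2>-1$, dominated convergence yields
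\[
G(x)=\frac J{4\pi^2}\int_{\mathbb S^1}\frac{|\langle x,z\rangle|^{\alpha-2}}{\Psi(z)}\,\ud z=\frac{\alpha J}{4\pi^2}\int_F|\langle x,\xi\rangle|^{\alpha-2}\,\ud\xi.
\]
Now apply Theorem \ref{berck} with $p=\alpha-2=\gamma-1$.
\end{proof}

From now on $\|\cdot\|$ denotes this norm, and distances are measured with it unless we say otherwise. The Euclidean norm is $|\cdot|$.

For a closed set $K$ put $T_K=\inf\{t>0:X_t\in K\}$, and for a measure $\nu$ put $G\nu(x)=\int G(y-x)\,\nu(\ud y)$. We use two classical facts, see Chapter VI of \cite{BG} or sections 42 and 43 of \cite{Sa}. First, a compact set $K$ carries a finite equilibrium measure $\mu_K$, for which
\begin{equation}\label{equil}
\p_x(T_K<\infty)=G\mu_K(x),\qquad x\in\R^2.
\end{equation}
Second, if $\nu$ is a finite measure carried by a closed set $K$ and $G\nu$ is bounded, then
\begin{equation}\label{bal}
G\nu(x)=\e_x\big[G\nu(X_{T_K});\,T_K<\infty\big],\qquad x\in\R^2.
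\end{equation}
Indeed, Hunt's switching identity gives $G(y-x)=\e_x[G(y-X_{T_K});T_K<\infty]$ when $y$ is regular for $K$. Since $X$ is symmetric, the irregular points of $K$ form a polar set, and a measure with bounded potential does not charge polar sets.

Finally we recall the equilibrium measure of an interval for the Riesz kernel (see \cite{BGR,La}). With $c_\gamma=\pi^{-1}\sin(\pi\gamma/2)$,
\begin{equation}\label{riesz}
c_\gamma\int_r^R|t-v|^{\gamma-1}\big((t-r)(R-t)\big)^{-\gamma/2}\,\ud t=1,\qquad r\le v\le R.
\end{equation}

\section{Beurling estimates: stable processes}

We begin by moving measures from the half-line to the set $K$. For the Euclidean norm this comparison of potentials is classical, see Chapter IV of \cite{Ne}.

\begin{lemma}\label{lift}
Let $K$ be closed and let $\mu$ be a finite measure on $I=\{\|y\|:y\in K\}$. Then $K$ carries a finite measure $\nu$ such that, for all $x\in\R^2$,
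\[
\int_I(t+\|x\|)^{\gamma-1}\mu(\ud t)\le G\nu(x)\le\int_I\big|t-\|x\|\big|^{\gamma-1}\mu(\ud t).
\]
\end{lemma}

\begin{proof}
For $t\in I$, let $s(t)$ be the first point of $K\cap\{\|y\|=t\}$ in lexicographic order. The map $s$ is Borel. Let $\nu$ be the image of $\mu$ under $s$. Both bounds follow from Proposition \ref{norm} and the inequalities $|t-\|x\||\le\|s(t)-x\|\le t+\|x\|$.
\end{proof}

\begin{theorem}\label{proj}
Fix a vector $e$ with $\|e\|=1$. For a compact set $K$, let $K^*=\{\|y\|e:y\in K\}$. Then for every $x\in\R^2$,
\[
\p_x(T_K<\infty)\ge\p_{-\|x\|e}(T_{K^*}<\infty).
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lift} to $\mu_{K^*}$, viewed as a measure on $I$. By (\ref{equil}), the measure $\nu$ satisfies
\[
\p_{-\|y\|e}(T_{K^*}<\infty)\le G\nu(y)\le\p_{\|y\|e}(T_{K^*}<\infty)\le1,\qquad y\in\R^2.
\]
Hence (\ref{bal}) gives $G\nu(x)\le\p_x(T_K<\infty)$.
\end{proof}

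The bound is explicit when $K^*$ is a segment. Set $\tau_R=\inf\{t:\|X_t\|\ge R\}$ and
\[
\Lambda(q)=\frac{\Gamma(1-\gamma/2)}{\Gamma(\gamma/2)\Gamma(1-\gamma)}\int_0^qt^{\gamma/2-1}(1-t)^{-\gamma}\,\ud t,\qquad0\le q\le1.
\]
This function also gives the probability that a symmetric $\gamma$-stable process on the line avoids an interval, see \cite{BGR,KPW}. It is of order $q^{(\alpha-1)/2}$ as $q\to0$.

\begin{corollary}\label{explicit}
Let $0<r<R$ and let $K$ be a closed set which meets $\{\|y\|=t\}$ for every $t\in[r,R]$. Then
\[
\p_0(T_K=\infty)\le\Lambda(r/R),
\]
with equality for every radial segment $\{te:r\le t\le R\}$, $\|e\|=1$. If $3r<R$, then also
\[
\p_0(\tau_R<T_K)\le(1-2^{\gamma-1})^{-1}\Lambda(3r/R).
\]
\end{corollary}

\begin{proof}
For the first claim it is enough, by Theorem \ref{proj}, to treat the segment. By (\ref{riesz}) and (\ref{bal}), the probability of hitting it from $0$ is
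\[
c_\gamma\int_r^Rt^{\gamma-1}\big((t-r)(R-t)\big)^{-\gamma/2}\ud t=c_\gamma\int_0^1(z+u)^{\gamma-1}\big(u(1-u)\big)^{-\gamma/2}\ud u=:h(z),
\]
where $z=r/(R-r)$. We have $h(0)=1$, and Euler's beta integral gives
\[
h'(z)=-(1-\gamma)\,c_\gamma\,\frac{\Gamma(1-\gamma/2)^2}{\Gamma(2-\gamma)}\,\big(z(1+z)\big)^{\gamma/2-1}.
\]
The substitution $z=q/(1-q)$ shows that $1-h(z)=\Lambda(r/R)$.

For the second claim let $K'=K\cap\{\|y\|\le R/3\}$. Since $G\mu_{K'}(0)\le1$, the mass of $\mu_{K'}$ is at most $(R/3)^{1-\gamma}$. So $\p_x(T_{K'}<\infty)\le2^{\gamma-1}$ whenever $\|x\|\ge R$. The strong Markov property at $\tau_R$ gives
\[
(1-2^{\gamma-1})\,\p_0(\tau_R<T_K)\le\p_0(T_{K'}=\infty)\le\Lambda(3r/R).\qedhere
\]
\end{proof}

The same lemma gives a version of Koebe's theorem. For a domain $D$ containing $0$, the analogue of the conformal radius is the number $\mathrm{rad}(D)$ defined by
\[
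\mathrm{rad}(D)^{\gamma-1}=\e_0\big[G(X_{T_{D^c}});\,T_{D^c}<\infty\big].
\]

\begin{corollary}\label{koebe}
Let $D\ne\R^2$ be a simply connected domain containing $0$, and let $r$ be the distance from $0$ to $D^c$. Then
\[
r\le\mathrm{rad}(D)\le k_\alpha r,\qquad k_\alpha=\left(\frac{\Gamma(\gamma/2)\Gamma(2-\gamma)}{\Gamma(1-\gamma/2)}\right)^{1/(1-\gamma)}.
\]
The upper bound is attained when $D^c$ is a radial half-line.
\end{corollary}

\begin{proof}
The lower bound holds because $G\le r^{\gamma-1}$ on $D^c$. All components of $D^c$ are unbounded, so $\{\|y\|:y\in D^c\}=[r,\infty)$. Apply Lemma \ref{lift} to
\[
\mu(\ud t)=c_\gamma r^{\gamma/2}(t-r)^{-\gamma/2}t^{-1}\,\ud t,\qquad t>r.
\]
The substitution $u=r/t$ and (\ref{riesz}) on $[0,1]$ show that $\int|t-v|^{\gamma-1}\mu(\ud t)=v^{\gamma-1}$ for $v\ge r$. Hence $G\nu$ is bounded and $G\nu\le G$ on $D^c$, with equality for a radial half-line. By (\ref{bal}),
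\[
\mathrm{rad}(D)^{\gamma-1}\ge G\nu(0)=\int t^{\gamma-1}\mu(\ud t)=(k_\alpha r)^{\gamma-1}.\qedhere
\]
\end{proof}

As $\alpha\uparrow2$, $\log k_\alpha$ tends to $(\Gamma'/\Gamma)(1)-(\Gamma'/\Gamma)(1/2)=\log4$, and we recover Koebe's constant.

\section{Beurling estimates: random walks}

Let $(S,P_x)$ be a random walk on $\Z^2$ whose steps generate the group $\Z^2$, and let $\varphi$ be the characteristic function of a step. We always assume that $n^{-1/\alpha}S_n$ converges in law to $X_1$, that is,
\begin{equation}\label{H}\tag{H}
1-\varphi(\xi)=\Psi(\xi)+o(|\xi|^\alpha),\qquad\xi\to0.
\end{equation}
The critical exponent will be reached under the assumption that, for some $\delta\in(0,1]$,
\begin{equation}\label{Hp}\tag{H$'$}
1-\varphi(\xi)=\Psi(\xi)+O(|\xi|^{\alpha+\delta}),\qquad\xi\to0.
\end{equation}
Comparing sums with integrals shows that (\ref{Hp}) holds, with $\delta=2-\alpha$, if the probability of a step $y\neq0$ is proportional to $|y|^{-2-\alpha}$. The same is true if the steps lie on the two axes and have probabilities proportional to $|y|^{-1-\alpha}$.

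For the walk we write $T_A=\inf\{n\ge0:S_n\in A\}$ and $\tau_R=\inf\{n:\|S_n\|\ge R\}$. Fix $L\ge1$. We say that $A\subset\Z^2$ is \emph{$L$-dense on} $[r,R]$ if for every $t\in[r,R]$ there is a point $a\in A$ with $|\|a\|-t|\le L$; a similar notion is used in \cite{LL}. This holds if $A$ contains a chain with steps of norm at most $L$ going from $\{\|y\|\le r\}$ to $\{\|y\|\ge R\}$. The constants $c,C$ below may depend on the law of the walk, on $L$ and on the exponent $\theta$, but not on $A$, $r$ or $R$.

\begin{theorem}\label{main}
Assume either (\ref{H}) and $0<\theta<(\alpha-1)/2$, or (\ref{Hp}) and $\theta=(\alpha-1)/2$. There is a constant $C$ such that, for all $1\le r<R$ and every set $A$ which is $L$-dense on $[r,R]$,
\[
P_0(T_A=\infty)\le P_0(\tau_R<T_A)\le C\,(r/R)^\theta.
\]
\end{theorem}

The proof occupies the next three subsections. We shall construct a potential which is at least $cR^\theta$ at the origin and which, on its support, exceeds its value at the origin by at most $Cr^\theta$.

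\subsection{Estimates for the Green function}

Let $q_n(y)=P_0(S_n=y)$ and $g(y)=\sum_{n\ge0}q_n(y)$. The equivalence $g\sim G$ is a strong renewal theorem of the type proved by Williamson \cite{Wi}. We give a proof because we also need a rate and a H\"older bound.

\begin{lemma}\label{green}
The function $g$ is bounded. There is a bounded function $\epsilon$ on $[0,\infty)$, decreasing to $0$, such that for $y,a\in\Z^2$ with $y\ne0$ and $\|a\|\le\|y\|/2$,
\begin{align}
|g(y)-G(y)|&\le\epsilon(\|y\|)\,\|y\|^{\gamma-1},\label{g1}\\
|g(y-a)-g(y)|&\le C\,\|a\|^\gamma\,\|y\|^{-1}.\label{g2}
\end{align}
Under (\ref{Hp}) one can take $\epsilon(u)=C(1+u)^{-2\gamma\delta/(\alpha+\delta)}$.
\end{lemma}

\begin{proof}
Replacing $\varphi$ by $(1+\varphi)/2$ doubles both $g$ and $G$. So we may suppose that $|\varphi|<1$ on $[-\pi,\pi]^2\setminus\{0\}$, and then $|\varphi(\xi)|\le e^{-c|\xi|^\alpha}$ on this square. Fourier inversion gives, for $n\ge1$ and all $z,a$,
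\begin{equation}\label{unif}
q_n(z)\le Cn^{-2/\alpha},\qquad|q_n(z-a)-q_n(z)|\le C\|a\|^\gamma n^{-1-1/\alpha},
\end{equation}
where we used $2+\gamma=\alpha+1$. In particular $g$ is bounded. Since $|1-\varphi(\xi)^n|\le Cn|\xi|^\alpha$, the truncation inequality for characteristic functions gives
\begin{equation}\label{tail}
P_0(\|S_n\|\ge u)\le Cnu^{-\alpha}.
\end{equation}

For $n\ge2$ write $n=k+l$ with $k,l\ge n/3$. If $S_n=y$, then $S_k$ or $S_n-S_k$ has norm at least $\|y\|/2$. Conditioning on that variable and using (\ref{unif}) for the other one, we get
\begin{equation}\label{lld}
q_n(y)\le Cn^{1-2/\alpha}\|y\|^{-\alpha}.
\end{equation}
For $n=1$ this follows from (\ref{tail}). The same argument gives $p_t(y)\le Ct^{1-2/\alpha}\|y\|^{-\alpha}$ for all $t>0$.

On the square we have $|\varphi^n-e^{-n\Psi}|\le n|\varphi-e^{-\Psi}|e^{-c(n-1)|\xi|^\alpha}$. Moreover $|\partial_tp_t|\le Ct^{-1-2/\alpha}$. Hence Fourier inversion also gives
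\[
\sup_y\Big|q_n(y)-\int_n^{n+1}p_t(y)\,\ud t\Big|\le\rho_nn^{-2/\alpha},
\]
where $\rho_n$ decreases to $0$, and $\rho_n=Cn^{-\delta/\alpha}$ under (\ref{Hp}). Let $\lambda\ge1/\|y\|$ and $N=\lceil(\lambda\|y\|)^\alpha\rceil$. Use (\ref{lld}) and its analogue for $p_t$ before time $N$, and the last bound from time $N$ on. This yields
\[
|g(y)-G(y)|\le C\big(\lambda^{2\gamma}+\rho_N\lambda^{\gamma-1}\big)\|y\|^{\gamma-1}.
\]
Letting $\|y\|\to\infty$ and then $\lambda\to0$ proves (\ref{g1}). Under (\ref{Hp}), take $\lambda=\|y\|^{-\delta/(\alpha+\delta)}$ for $\|y\|\ge1$.

We turn to (\ref{g2}), with $a\ne0$. By (\ref{unif}), the times $n>\|y\|^\alpha$ contribute at most $C\|a\|^\gamma\|y\|^{-1}$. Let $2\le n\le\|y\|^\alpha$. Choose a function $\chi$ with values in $[0,1]$ and Lipschitz constant $8/\|y\|$, which equals $0$ for $\|z\|\le\|y\|/8$ and $1$ for $\|z\|\ge\|y\|/4$. For $y'\in\{y,y-a\}$,
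\[
q_n(y')=\sum_z(\chi q_k)(z)\,q_l(y'-z)+\sum_zq_l(z)\,\big((1-\chi)q_k\big)(y'-z).
\]
Only points with $\|z\|\ge\|y\|/8$ contribute to either sum. Under a shift by $a$, the functions $q_l$ and $(1-\chi)q_k$ change by at most $C\|a\|^\gamma n^{-1-1/\alpha}$. This follows from (\ref{unif}) and from $\|a\|/\|y\|\le(\|a\|/\|y\|)^\gamma\le\|a\|^\gamma n^{-\gamma/\alpha}$. So (\ref{tail}) gives
\[
|q_n(y-a)-q_n(y)|\le C\|a\|^\gamma\|y\|^{-\alpha}n^{-1/\alpha}.
\]
This holds for $n=1$ too, by (\ref{tail}). Summing over $n\le\|y\|^\alpha$ proves (\ref{g2}).
\end{proof}

By (\ref{g1}), $g$ is positive far from the origin. Every point is a sum of two distant points, so $g$ is positive everywhere and
\begin{equation}\label{g3}
c(1+\|y\|)^{\gamma-1}\le g(y)\le C(1+\|y\|)^{\gamma-1}.
\end{equation}

\subsection{Comparison with the half-line}

Let $I\subset[0,\infty)$ be an interval and let $s:I\to\Z^2$ be a map such that
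\begin{equation}\label{section}
\big|\|s(t)\|-t\big|\le L,\qquad t\in I.
\end{equation}

\begin{lemma}\label{compare}
There is a bounded function $\eta$, decreasing to $0$ and independent of $I$ and $s$, such that for $t,v\in I$,
\begin{align}
g(s(t)-s(v))&\le\big(1+\eta(|t-v|)\big)|t-v|^{\gamma-1}&&\text{if }t\ne v,\label{c1}\\
g(s(t))&\ge\big(1-\eta(t)\big)t^{\gamma-1}&&\text{if }t\ge8L,\label{c2}
\end{align}
and, if $v\ge8L$ and $t>4v$,
\begin{equation}\label{c3}
g(s(t)-s(v))-g(s(t))\le(t-v)^{\gamma-1}-t^{\gamma-1}+\eta(v)\,(v/t)^{3\gamma/4}\,t^{\gamma-1}.
\end{equation}
Under (\ref{Hp}), $\eta(u)\le Cu^{-\kappa}$ for some $\kappa\in(0,\gamma/2)$ and all $u>0$.
\end{lemma}

\begin{proof}
We take $\eta(u)=C_0\big(\epsilon(u/2)^{1/4}+(1+u)^{-1}\big)$ with $C_0$ large. The last assertion then follows from Lemma \ref{green}.

The triangle inequality gives $\|s(t)-s(v)\|\ge|t-v|-2L$. So (\ref{c1}) follows from (\ref{g1}) when $|t-v|\ge4L$, and from the boundedness of $g$ otherwise. Inequality (\ref{c2}) follows from (\ref{g1}) and (\ref{section}).

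For (\ref{c3}), put $y=s(t)$ and $a=s(v)$. Then $\|a\|\le\|y\|/2$, and both $\|y\|$ and $\|y-a\|$ are at least $t/2$. First,
\[
G(y-a)-G(y)\le(t-v-2L)^{\gamma-1}-(t+L)^{\gamma-1}\le(t-v)^{\gamma-1}-t^{\gamma-1}+Ct^{\gamma-2},
\]
and $t^{-1}\le v^{-1}(v/t)^{3\gamma/4}$. Next let $f=g-G$. By (\ref{g1}), $|f(y-a)-f(y)|\le C\epsilon(v)t^{\gamma-1}$. Since $G$ satisfies (\ref{g2}) as well, the same difference is at most $C(v/t)^\gamma t^{\gamma-1}$. The geometric mean of these two bounds, with weights $1/4$ and $3/4$, completes the proof.
\end{proof}

The critical exponent appears as the zero of a Mellin transform. Put
\[
k(u)=|u-1|^{\gamma-1}-u^{\gamma-1},\qquad m(\theta)=\int_0^\infty k(u)\,u^{\theta-\gamma}\,\ud u,\qquad0<\theta\le\gamma/2.
\]
The integral converges absolutely, because $k(u)=O(u^{\gamma-2})$ at infinity.

\begin{lemma}\label{mellin}
We have $m(\gamma/2)=0$, and $m(\theta)<0$ for $0<\theta<\gamma/2$.
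\end{lemma}

\begin{proof}
Apply (\ref{riesz}) on $[0,R]$ at $v=1$ and $v=0$, and subtract. This gives
\[
\int_0^Rk(u)\,u^{-\gamma/2}(1-u/R)^{-\gamma/2}\,\ud u=0.
\]
The range $u>R/2$ contributes $O(R^{\gamma/2-1})$, and dominated convergence applies to the rest as $R\to\infty$. Thus $m(\gamma/2)=0$. Since $k(u)$ has the sign of $\log(2u)$, the function $2^{\theta-\gamma}m(\theta)=\int k(u)(2u)^{\theta-\gamma}\ud u$ is strictly increasing in $\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The first inequality holds because $\tau_R$ is finite almost surely. We next bound $P_0(T_A=\infty)$. At the cost of increasing $C$, we may assume that $R\ge2r$ and $r\ge r_0$, where $r_0\ge8L$ is a large constant with $\eta(r_0)\le1/2$. Choose a Borel map $s:[r,R]\to A$ satisfying (\ref{section}). For $0<\theta\le\gamma/2$ define
\[
V_\theta(x)=\int_r^Rg(s(t)-x)\,t^{\theta-\gamma}\,\ud t,\qquad x\in\Z^2.
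\]
By (\ref{c2}), $V_\theta(0)\ge cR^\theta$.

Let $v\in[r,R]$. The function $t\mapsto|t-v|^{\gamma-1}-t^{\gamma-1}$ is positive for $t>R$, and it is at least $-t^{\gamma-1}$ for $t<r$. Therefore
\[
\int_r^R\big(|t-v|^{\gamma-1}-t^{\gamma-1}\big)t^{\theta-\gamma}\,\ud t\le m(\theta)v^\theta+r^\theta/\theta.
\]
Use (\ref{c1}) and (\ref{c2}) for $t\le4v$, use (\ref{c3}) for $t>4v$, and put $t=vu$ in the error terms. We obtain
\begin{equation}\label{key}
V_\theta(s(v))-V_\theta(0)\le\big(m(\theta)+E_\theta(v)\big)v^\theta+r^\theta/\theta,
\end{equation}
where
\[
E_\theta(v)=\int_0^4\Big(\eta(v|u-1|)\,|u-1|^{\gamma-1}+\eta(vu)\,u^{\gamma-1}\Big)u^{\theta-\gamma}\ud u+\eta(v)\int_4^\infty u^{\theta-1-3\gamma/4}\ud u.
\]
By dominated convergence, $E_\theta(v)\to0$ as $v\to\infty$.

Suppose that $\theta<\gamma/2$. By Lemma \ref{mellin}, we can choose $r_0$ so large that
\begin{equation}\label{sub}
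V_\theta(s(v))-V_\theta(0)\le-\tfrac12|m(\theta)|\,v^\theta+r^\theta/\theta,\qquad v\in[r,R].
\end{equation}
In this case we set $V=V_\theta$.

Suppose now that $\theta=\gamma/2$ and that (\ref{Hp}) holds. Since $\eta(u)\le Cu^{-\kappa}$ with $\kappa<\gamma/2$, we have $E_{\gamma/2}(v)\le C_1v^{-\kappa}$. Put $\theta'=\gamma/2-\kappa$. As $m(\gamma/2)=0$, the right-hand side of (\ref{key}) is at most $C_1v^{\theta'}+Cr^{\gamma/2}$. Choose $r_0$ so that (\ref{sub}) holds for $\theta'$, and set
\[
V=V_{\gamma/2}+\frac{2C_1}{|m(\theta')|}\,V_{\theta'}.
\]
The two terms in $v^{\theta'}$ cancel.

In both cases, $V$ is the potential of a positive measure on the finite set $A'=s([r,R])\subset A$, and
\[
V(0)\ge cR^\theta,\qquad\max_{A'}V\le V(0)+Cr^\theta.
\]
By the strong Markov property,
\[
V(0)=E_0\big[V(S_{T_{A'}});\,T_{A'}<\infty\big]\le\big(V(0)+Cr^\theta\big)P_0(T_{A'}<\infty).
\]
Hence
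\begin{equation}\label{never}
P_0(T_A=\infty)\le Cr^\theta/V(0)\le C(r/R)^\theta.
\end{equation}

It remains to pass to the exit time. Let $\lambda\le1/4$ be a small constant. We may assume that $\lambda R\ge r+L$, since otherwise $r/R$ is bounded below. The set $D=A\cap\{\|y\|\le2\lambda R\}$ is $L$-dense on $[r,\lambda R]$. The last exit decomposition reads
\[
P_z(T_D<\infty)=\sum_{b\in D}g(b-z)\,P_b(S_n\notin D\text{ for all }n\ge1).
\]
Compare this with the case $z=0$ and use (\ref{g3}). For $\|z\|\ge R$ we get
\[
P_z(T_D<\infty)\le\max_{b\in D}\frac{g(b-z)}{g(b)}\le C\lambda^{1-\gamma},
\]
which is at most $1/2$ if $\lambda$ is small enough. Then $P_0(\tau_R<T_A)\le2P_0(T_D=\infty)$, and we apply (\ref{never}) to $D$.\qed

\section{Harmonic measure and aggregation of L\'evy flights}

In this section we assume (\ref{Hp}). A hat refers to the walk with opposite steps, which satisfies (\ref{Hp}) with the same $\Psi$.

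We first recall how hitting probabilities of a finite non-empty set $A$ are expressed through the matrix $U=(g(b-a))_{a,b\in A}$; see Spitzer \cite{Sp}. If $Q$ is the substochastic transition matrix of the successive visits to $A$, then $U=(\mathrm{Id}-Q)^{-1}$. By path reversal, the column sums of $U^{-1}$ are
\[
\hat e_A(x)=\hat P_x(S_n\notin A\text{ for all }n\ge1),\qquad x\in A.
\]
Their total is the capacity $\Cp(A)$. The first entrance decomposition gives $P_y(T_A<\infty,\,S_{T_A}=x)=\sum_{b\in A}g(b-y)U^{-1}(b,x)$. By (\ref{g1}), it follows that
\begin{equation}\label{cap}
\Cp(A)=\lim_{\|y\|\to\infty}\frac{P_y(T_A<\infty)}{G(y)}.
\end{equation}
In particular the capacity increases with $A$. It also follows that the harmonic measure from infinity exists:
\[
H_A(x)=\lim_{\|y\|\to\infty}P_y(S_{T_A}=x\mid T_A<\infty)=\frac{\hat e_A(x)}{\Cp(A)}.
\]
We call a set \emph{$L$-connected} if any two of its points are joined within the set by a chain with steps of norm at most $L$.

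\begin{theorem}\label{harm}
Let $x\in D\subset A\subset\Z^2$, where $A$ is finite and $D$ is $L$-connected with diameter $d\ge1$. Then
\[
\Cp(A)\ge c\,d^{\,2-\alpha}\qquad\text{and}\qquad H_A(x)\le C\,d^{-(3-\alpha)/2}.
\]
\end{theorem}

\begin{proof}
We may take $x=0$. Then $D$ is $L$-dense on $[0,d/2]$. Choose a Borel map $s:[0,d/2]\to D$ satisfying (\ref{section}), and put $W(y)=\int_0^{d/2}g(s(t)-y)\,\ud t$. By (\ref{c1}), $W\le Cd^\gamma$ on the range of $s$. Hence $W(y)\le Cd^\gamma P_y(T_A<\infty)$ for all $y$. Since $W(y)/G(y)\to d/2$ at infinity, (\ref{cap}) gives $\Cp(A)\ge cd^{1-\gamma}$.

For any $z$, the set $D-z$ contains a point of norm $\|z\|$ and a point of norm at least $d/2$. If $1+\|z\|<d/2$, it is therefore $L$-dense on $[1+\|z\|,d/2]$, and Theorem \ref{main} gives
\[
\hat P_z(T_D=\infty)\le C(1+\|z\|)^{\gamma/2}d^{-\gamma/2}.
\]
For the other $z$ this bound is trivial. By (\ref{tail}), a step has a finite moment of order $\gamma/2$. Averaging over the first step yields $\hat e_A(0)\le Cd^{-\gamma/2}$. Finally, $\gamma/2+1-\gamma=(3-\alpha)/2$.
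\end{proof}

The exponents in Theorems \ref{main} and \ref{harm} are optimal for each walk satisfying (\ref{Hp}).

\begin{proposition}\label{sharp}
Let $I_n=\{1,\dots,n\}\times\{0\}$. For all $n\ge1$,
\[
P_0(T_{I_n}=\infty)\ge c\,n^{-(\alpha-1)/2}\qquad\text{and}\qquad H_{I_n\cup\{0\}}(0)\ge c\,n^{-(3-\alpha)/2}.
\]
\end{proposition}

\begin{proof}
Let $u_n=P_0(T_{I_n}=\infty)$ and $\hat u_n=\hat P_0(T_{I_n}=\infty)$. Both sequences decrease, and by Theorem \ref{main} both are at most $Cn^{-\gamma/2}$. Let $g_n\in[1,g(0)]$ be the expected number of visits to $0$ before $T_{I_n}$, starting from $0$. This is the Schur complement of the block indexed by $I_n$ in the matrix $U$ of $I_n\cup\{0\}$. Inverting that matrix by blocks gives
\[
\hat e_{I_n\cup\{0\}}(0)=\frac{\hat u_n}{g_n},\qquad\Cp(I_n\cup\{0\})-\Cp(I_n)=\frac{u_n\hat u_n}{g_n}.
\]
Since $I_n\cup\{0\}$ is a translate of $I_{n+1}$, summing the second identity gives $\Cp(I_n)\le Cn^{1-\gamma}$. Together with Theorem \ref{harm}, it also gives, for every integer $M\ge1$,
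\[
c(Mn)^{1-\gamma}\le\Cp(I_{Mn})\le Cn^{1-\gamma}+Mn\,u_n\hat u_n.
\]
Fixing $M$ large, we find $u_n\hat u_n\ge cn^{-\gamma}$. In view of the upper bounds, each factor is at least $cn^{-\gamma/2}$. Both claims follow.
\end{proof}

We end with aggregation. For $A\subset\Z^2$, let $\partial A$ be the set of sites outside $A$ which have a nearest neighbour in $A$. Start from $A_1=\{0\}$, and obtain $A_{n+1}$ by adding to $A_n$ a site with law $H_{\partial A_n}$. Thus a particle comes from infinity and sticks when it first lands on a vacant site next to the cluster. Aggregates of L\'evy flights were simulated by Meakin \cite{Me}. Our cluster is connected, unlike the one of Amir, Angel, Benjamini and Kozma \cite{AABK}, where a particle is frozen before its last jump.

\begin{theorem}\label{dla}
Let $R_n=\max\{|y|_\infty:y\in A_n\}$. There is a constant $C$ such that, almost surely,
\[
R_n\le C\,n^{2/(5-\alpha)}\qquad\text{for all large }n.
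\]
\end{theorem}

\begin{proof}
We use the path counting argument of Kesten \cite{K2}; see also \cite{BY}. Particles can now jump into holes of the cluster, so we restrict the count to its exterior.

Let $\partial^eA$ be the set of sites of $\partial A$ which are joined to infinity by a nearest-neighbour path avoiding $A$. If $A$ is finite and connected, then $\partial^eA$ is connected by steps of sup-norm one, see Tim\'ar \cite{Ti}. The diameter of $\partial^eA_n$ is at least $cR_n$. Theorem \ref{harm}, with a suitable $L$, shows that whenever $R_n\ge j$,
\[
H_{\partial A_n}(x)\le h_j:=Cj^{-(3-\alpha)/2}\qquad\text{for all }x\in\partial^eA_n.
\]

Call a site of the aggregate \emph{exposed} if it belonged to the exterior boundary when it was added. If $x$ is exposed and $y\ne0$ is a neighbour of $x$ which was added earlier, then $y$ is exposed, because it was joined to infinity through $x$.

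Let $n_j=\inf\{n:R_n=j\}$. The site added at time $n_{2j}$ is exposed. Going back from it through earlier neighbours, we find a nearest-neighbour path of $j$ exposed sites, added in order, which ends on $\{|y|_\infty=2j\}$. All these sites have sup-norm larger than $j$, so they were added after time $n_j$. There are at most $16j\,4^j$ possible paths. Summing over the paths and over the times of the additions, we get
\[
P(n_{2j}-n_j\le N)\le16j\,4^j\binom Nj h_j^{\,j}\le16j\left(\frac{4\mathrm{e}Nh_j}j\right)^j.
\]
For $N=\lfloor j/(8\mathrm{e}h_j)\rfloor$ this is at most $16j\,2^{-j}$. By the Borel--Cantelli lemma, almost surely $n_{2j}\ge cj^{(5-\alpha)/2}$ for all large $j$, which is the claim.
\end{proof}

The exponent $2/(5-\alpha)$ tends to Kesten's value $2/3$ as $\alpha\uparrow2$. As $\alpha\downarrow1$ it tends to $1/2$, the smallest value possible for a set of $n$ sites. We do not claim that it is the true growth exponent for a fixed $\alpha$.

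\end{document}
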